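\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{thmIntro}{Theorem 1}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\title[Maximal entropy of real automorphisms]{Entropy of real rational surface automorphisms: the classification of maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the real rational surface automorphisms that come from basic quadratic maps fixing a cuspidal cubic. We determine all orbit data for which the real map has the same entropy as the complex map, and we show that this happens exactly when the action on the fundamental group of the real surface has maximal growth. For a cyclic permutation, the entropy is maximal if and only if some critical orbit has length one or the lengths are $(2,n,n)$.
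\end{abstract}

\maketitle

\section*{Introduction}

Let $f$ be a real automorphism of a rational surface $X$, and let $f_\R$ be its restriction to $X(\R)$. Write $\rho$ for the growth rate of word length under an automorphism of a group. The theorems of Bowen \cite{Bowen}, Gromov \cite{Gromov} and Yomdin \cite{Yomdin} give
\begin{equation}\label{E:chain}
\log\rho(f_{\R*}|_{\pi_1(X(\R))})\ \le\ h_{top}(f_\R)\ \le\ h_{top}(f)=\log\delta,
\end{equation}
where $\delta$ is the spectral radius of $f_*$ on $H_2(X;\R)$. If the second inequality is an equality, $f_\R$ is said to have \emph{maximal entropy}. In this paper we decide when this happens for the quadratic automorphisms constructed by McMullen \cite{McMullen:2007} and Diller \cite{Diller:2011}.

\vspace{1ex}
A quadratic birational map of the plane is \emph{basic} if it has three distinct points of indeterminacy. It has \emph{orbit data} $n_1,n_2,n_3,\sigma$ if the orbit of its $i$-th exceptional line consists of $n_i$ points and ends at the $\sigma(i)$-th point of indeterminacy. Blowing up these $N=n_1+n_2+n_3$ points produces an automorphism. We separate the cycles of $\sigma$ by semicolons, so that
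\[ (n_1,n_2,n_3),\qquad (n_1,n_2;n_3),\qquad (n_1;n_2;n_3) \]
stand for $\sigma=(123)$, $\sigma=(12)$ and $\sigma=\mathrm{id}$. Data that differ by a relabeling of the indices are identified.

We call orbit data \emph{admissible} if they are realized, with positive entropy and $N$ distinct centers of blowup, by a basic real map that properly fixes a cuspidal cubic $C$. In that case $N\ge10$, and up to linear conjugacy exactly one such map acts on the regular part of $C$ with multiplier $\delta>1$. This is the automorphism $f$ that we attach to the data. The map with multiplier $1/\delta$ is the inverse of the map attached to the reversed data, so our theorems cover it as well.

\vspace{1ex}
Bedford and Kim \cite{BK:2009} proved that the entropy is maximal for $(1,1,n)$. Diller and Kim \cite{DK} computed the action on $H_1(X(\R);\R)$. They obtained maximal entropy for $(2,n,n)$ and for several one-parameter families of non-cyclic data, and they found non-real saddle points, hence non-maximal entropy, for $(3,3,n)$ with $n$ large. Kim and Klassen then used the fundamental group to settle nine cases that homology leaves open.

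\begin{thmIntro}[{\cite[Theorems A--C]{KK}}]
Both inequalities in \eqref{E:chain} are equalities for $(1,3,9)$, $(1,4,8)$, $(1,4,5)$, $(1,5,6)$ and $(1,6,7)$. For $(2,3,5)$, $(3,4,5)$, $(3,4,6)$ and $(3,5,5)$ one has $0<h_{top}(f_\R)<h_{top}(f)$.
\end{thmIntro}

More recently, Kim and Park \cite{KP} proved that $h_{top}(f_\R)>0$ for the family $(1,m,n)$. They also report computer experiments which suggest that the growth on the fundamental group is maximal in this family, and is not maximal for any other cyclic data except $(2,n,n)$.

\vspace{1ex}
We prove these predictions, for the topological entropy as well as for the fundamental group, and we extend them to all permutations.

\begin{thma}
Suppose that admissible orbit data satisfy one of the following conditions:
\begin{enumerate}
\item[(i)] some $n_i$ equals $1$;
\item[(ii)] the average of the $n_i$ over some cycle of $\sigma$ is at most $3$;
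\item[(iii)] the data are $(2,n,n)$ or $(2,n+1;n)$.
\end{enumerate}
Then
\[ \log\rho(f_{\R*}|_{\pi_1(X(\R))})=h_{top}(f_\R)=h_{top}(f). \]
\end{thma}

\begin{thmb}
For all other admissible orbit data,
\[ \log\rho(f_{\R*}|_{\pi_1(X(\R))})\le h_{top}(f_\R)<h_{top}(f). \]
\end{thmb}

\begin{thmc}
For admissible orbit data, $f_\R$ has maximal entropy if and only if $\rho(f_{\R*}|_{\pi_1(X(\R))})=\delta$. When $\sigma$ is cyclic, this holds if and only if $\min n_i=1$ or the data are $(2,n,n)$.
\end{thmc}

In the cases of Theorem B we do not compute the real entropy, and we do not prove that it is positive.

\vspace{1ex}
For Theorem A we cut $X(\R)$ along $C$, as in \cite{DK,KP}, and count the letters of a word with signs given by a double cover. Bounding entropy by twisted homology is a classical idea; see Fried \cite{Fried}. The point here is to find the right cover, on which $-\delta$ is an eigenvalue with an explicit eigenvector.

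For Theorem B, the criterion of non-real saddles used in \cite{DK,KK} is not enough, because the non-real fixed points need not be saddles. We show that maximal entropy, together with a non-real fixed point of any type, forces the real and complex characteristic polynomials to agree. The argument uses the laminar methods of Bedford, Lyubich and Smillie \cite{BLS}, Cantat \cite{Cantat:2001} and Dujardin \cite{Dujardin}. It ends with a comparison of real and complex Lefschetz numbers, a device that appears in \cite[Section 5]{DK}, where it is credited in part to Bedford.

\vspace{1ex}
Section \ref{S:maps} gives a normal form for $f$ and some relations between different orbit data. Section \ref{S:action} computes the action on the fundamental group, and Section \ref{S:growth} explains the signed count. Theorem A is proved in Section \ref{S:max}, and Theorems B and C in Section \ref{S:nonmax}. Appendix \ref{A:ineq} contains the elementary inequalities needed in Section \ref{S:nonmax}.

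\section{Real Automorphisms and Their Orbit Data}\label{S:maps}

Throughout the paper,
\[ g=f^{-1},\qquad \eps=\delta-1,\qquad \Phi=\delta^2+\delta+1. \]
We take $C=\{w=x^3-\delta x^2\}$ and identify its regular points with their $x$-coordinates. Three points of $C$ are collinear when their sum is $\delta$.

After a change of parameter, the construction of \cite{McMullen:2007,Diller:2011} reads as follows (see \cite[Section 2]{DK}). The number $\delta>1$ and positive numbers $y_i$ are determined by
\begin{equation}\label{E:param}
\delta^{n_i}y_i=y_{\sigma(i)}+\eps,\qquad y_1+y_2+y_3=1-\eps.
\end{equation}
In particular $\delta<2$. The map $f$ acts on $C$ by $x\mapsto\delta x$. The points of indeterminacy of $f$ and of $g$ are, respectively,
\[ a_i=y_i+\eps\qquad\text{and}\qquad b_i=\delta y_i. \]
The $i$-th orbit is $b_i,\delta b_i,\dots,\delta^{n_i-1}b_i=a_{\sigma(i)}$. The data are admissible exactly when these $N$ numbers are distinct, and we denote their set by $\PP$.

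Let $E_p$ be the exceptional curve over $p\in\PP$, and let $L$ be the class of a line. For $\{i,j,k\}=\{1,2,3\}$,
\begin{equation}\label{E:pic}
f_*L=2L-E_{b_1}-E_{b_2}-E_{b_3},\qquad f_*E_{a_i}=L-E_{b_j}-E_{b_k},
\end{equation}
and $f_*E_p=E_{\delta p}$ for the other $p\in\PP$. The characteristic polynomial \cite{BK:2004} can be written
\begin{equation}\label{E:phiC}
\phi_\C(z):=\frac{\det(1-zf_*)}{1-z}=\Big(\frac{1-2z}{1-z}+Y_1+Y_2+Y_3\Big)\prod_c(1-z^{N_c}).
\end{equation}
Here $Y_i=z^{n_i}(1+Y_{\sigma(i)})$, the product runs over the cycles $c$ of $\sigma$, and $N_c=\sum_{i\in c}n_i$.

\subsection{A normal form} Put
\[ P(x)=\prod(x-a_i),\quad Q(x)=\prod(x-b_i),\quad u=w-x^3+\delta x^2,\quad r=u/P(x). \]

\begin{lem}\label{L:form}
In the coordinates $(x,r)$ the map $f$ is given by
\[ x'=\delta\Big(x-\frac{\eps r}{1+r}\Big),\qquad r'=r\,\frac{Q(x')}{P(x')}. \]
\end{lem}

\begin{proof}
The line joining $(x,w)$ to $a\in C$ meets $C$ in two further points, whose product is $\Pi_a=(w+ax(\delta-a))/(a-x)$. Since $f$ sends lines through $a_i$ to lines through $b_i$, we have $\Pi_{b_i}\circ f=\delta^2\Pi_{a_i}$. Put $b=\delta(a-\eps)$. Then the cubic polynomial in $a$
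\[ \delta^{-2}\big(w'+bx'(\delta-b)\big)(a-x)-\big(w+ax(\delta-a)\big)(b-x') \]
vanishes at $a_1,a_2,a_3$, so it equals $(\delta x-x')P(a)$. Substituting $a=x$ gives the first formula. Substituting $b=x'$ gives the second.
\end{proof}

Thus $f$ multiplies by $\delta$ the form $dx\wedge dr/r$, which is holomorphic and nowhere zero on $X\setminus C$. The periodic points on $C$ are the cusp, with multipliers $\delta^{-2},\delta^{-3}$, and the point $P_{fix}=0$, with multipliers $\delta$ and $Q(0)/P(0)=\delta^{3-N}$. Moreover,
\begin{equation}\label{E:fixed}
Q(x)=P(x),\qquad \frac r{1+r}=\frac x\delta
\end{equation}
defines a fixed point off $C$ whenever $P(x)\ne0$ and $x\neq0,\delta$.

\begin{lem}\label{L:curves}
If condition {\rm(ii)} fails, then $C$ is the only periodic curve of $f$.
\end{lem}

\begin{proof}
Let $R$ be the sum of a cycle of irreducible curves other than $C$. No $E_p$ is periodic, because $p$ is not periodic on $C$. So $R\cdot E_p$ is a number $m_i\ge0$ that depends only on the orbit $i$ containing $p$. By \eqref{E:pic}, the degree of $R$ is $m_1+m_2+m_3$, and $m_i$ is constant on the cycles of $\sigma$. Hence $0\le R\cdot C=\sum m_i(3-n_i)$. This forces all $m_i=0$, and then $R=0$.
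\end{proof}

\subsection{Relations between orbit data}
Suppose that $\sigma$ fixes an index with $n_i=2$, and let $y\le y'$ be the other two parameters. By \eqref{E:param} the orbit $i$ consists of the points $Z$ and $A$, where
\begin{equation}\label{E:two}
Z=\frac{\delta}{\delta+1},\qquad A=\delta Z,\qquad y+y'=Z-\eps.
\end{equation}
All points of the other two orbits are at most $y'+\eps$, hence smaller than $Z$.

\begin{lem}\label{L:model}
Suppose that the data are admissible, that $\sigma(1)=2$ and $n_1\le2$, and that the orbit ending at $a_1$ has at least two points. Let $X'$ be $X$ if $n_1=2$, and the blowup of $X$ at $P_{fix}$ if $n_1=1$. In another plane model of $X'$, the map $f$ has the following orbit data:
\begin{align*}
(1,m,n)&\rightsquigarrow(m,n;2), & (1,m;n)&\rightsquigarrow(2;m-1;n+1),\\
(2,m,n)&\rightsquigarrow(2,n,m), & (2,m;n)&\rightsquigarrow(2,n+1;m-1).
\end{align*}
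If the new data are admissible, then $f$ on $X'$ is the automorphism attached to them. They are admissible when $n_1=1$.
\end{lem}

\begin{proof}
Let $c=b_1$ if $n_1=2$, and $c=0$ if $n_1=1$. The line through $a_1$ and $a_2$ meets $C$ again at $y_3$. We have $y_3\ne c$, since $y_3>0$ and since $y_3=b_1$ would give $b_3=a_2$ when $n_1=2$. The quadratic transformation centered at $a_1,a_2,c$ replaces $L,E_{a_1},E_{a_2},E_c$ by
\begin{gather*}
L'=2L-E_{a_1}-E_{a_2}-E_c,\\
F_1=L-E_{a_2}-E_c,\qquad F_2=L-E_{a_1}-E_c,\qquad F_3=L-E_{a_1}-E_{a_2}.
\end{gather*}
From \eqref{E:pic} we get
\begin{gather*}
f_*L'=2L'-F_2-F_3-E_{b_2},\\
f_*F_2=F_1,\qquad f_*F_3=E_{b_3},\qquad f_*E_{a_1/\delta}=L'-F_2-F_3.
\end{gather*}
The classes $f_*F_1$ and $f_*E_{a_3}$ are $L'-F_2-E_{b_2}$ and $L'-F_3-E_{b_2}$, in this order if $n_1=2$ and in the opposite order if $n_1=1$. This gives the new data. Restricting these relations to $C$ shows that the new centers satisfy \eqref{E:param} after a rescaling. If they are distinct, uniqueness identifies the map.

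Let $n_1=1$. The orbit $F_2,F_1$ is disjoint from the other two by the remark after \eqref{E:two}. Those two are the old orbits $2$ and $3$, with $a_1$ removed and with $y_3$ added in front of $b_3$. If $y_3$ were a remaining point of orbit $2$, it would not be the last point of the old orbit, as $y_3\ne a_3$. Then $b_3=\delta y_3$ would lie in the old orbit $2$, contrary to admissibility.
\end{proof}

\begin{lem}\label{L:square}
The automorphisms attached to $(2,n,n)$ and $(2,n+1;n)$ are the squares of those attached to $(1,1,2n)$ and $(1,1,2n+1)$.
\end{lem}

\begin{proof}
The data $(1,1,k)$ are admissible for $k\ge8$ \cite{McMullen:2007,BK:2009}. Let $h$ be the automorphism attached to them, with third orbit $p_1,\dots,p_k$. By \eqref{E:pic}, the map $h^2_*$ acts by
\begin{align*}
L&\mapsto2L-E_{b_2}-E_{p_1}-E_{p_2}, & E_{b_2}&\mapsto E_{b_1}\mapsto L-E_{b_2}-E_{p_2},\\
E_{p_{k-1}}&\mapsto L-E_{b_2}-E_{p_1}, & E_{p_k}&\mapsto L-E_{p_1}-E_{p_2},
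\end{align*}
and $E_{p_j}\mapsto E_{p_{j+2}}$ for $j\le k-2$. So $h^2$ is a basic quadratic map with the stated data.
\end{proof}

\section{The Action on the Fundamental Group}\label{S:action}

Let $S=X(\R)\setminus C(\R)$. It is the union of the two discs $U^\pm=\{\pm u>0\}\subset\R^2$ and of the open arcs cut out by the $E_p$ and by the line at infinity. Each arc has $U^+$ on one side and $U^-$ on the other. Let $\ov S$ be the compact surface obtained by cutting $X(\R)$ along $C(\R)$.

Both ends of a vertical line reach the cusp on its outer side. This side defines a point $o\in\partial\ov S$, which is fixed by $g$. The group $\pi_1(\ov S,o)$ is free on the vertical lines $V_p=\{x=p\}$, $p\in\PP$, traversed downward. We write $p$ for the class of $V_p$ and $\ov p$ for its inverse. To read the word of a loop, record $p$ when it crosses $E_p$ from $U^+$ to $U^-$, and $\ov p$ when it crosses in the other direction. Crossings of the line at infinity are not recorded.

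Let $a<a'<a''$ be the points $a_i$ in increasing order, and let $b<b'<b''$ be the corresponding $b_i$. A point $p\in\PP$ other than the $b_i$ is called \emph{high} if $p>b''$, \emph{middle} if $b'<p<b''$, and \emph{low} if $p<b'$. For such a point we always write $q=p/\delta$. Note that $q\in\PP$, and that $q$ is not one of the $a_i$.

\begin{prop}\label{P:action}
We have $g_*(b_i)=a_i$. For every other $p\in\PP$, the curve $g(V_p)$ is the conic $r/(1+r)=(x-q)/\eps$, and
\[
g_*(p)=\begin{cases}
a''\,\ov{a'}\,a\,\ov q & \text{if $p$ is high and } q<a,\\
a''\,\ov q\,a'\,\ov a & \text{if $p$ is high and } a'<q<a'',\\
a''\,q\,\ov a\,a' & \text{if $p$ is middle and } q<a,\\
a''\,a\,\ov q\,a' & \text{if $p$ is middle and } a<q<a',\\
a\,\ov q\,\ov{a''}\,a' & \text{if $p$ is low and } q<a.
\end{cases}
\]
\end{prop}

\begin{proof}
The map $g$ sends the pencil through $b_i$ to the pencil through $a_i$. It fixes the cusp, with positive multipliers. Hence it sends $V_{b_i}$ to $V_{a_i}$ and preserves the downward direction.

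For the other points, Lemma \ref{L:form} shows that $g(V_p)$ is the graph
\[ u=P(x)\,\frac{x-q}{q+\eps-x}. \]
It passes through the cusp at $x=q+\eps$. It changes sides between $U^+$ and $U^-$ exactly at $x=a,a',a'',q,\infty$. On $V_p$ we have $u'=rQ(p)$. So the image loop starts at $x=q+\eps$ in $U^+$ and runs once around the $x$-circle, to the left if $Q(p)>0$ and to the right if $Q(p)<0$. Finally, $q+\eps$ has the same position relative to $a,a',a''$ as $p$ has relative to $b,b',b''$. Reading off the crossings gives the table.
\end{proof}

We use the standard fact that, for a homeomorphism of a compact surface, $\rho$ is the largest stretch factor of a pseudo-Anosov piece of its Thurston normal form, or $1$ if there is no such piece \cite{FLP}. In particular $\rho$ is the same for $f_\R$ and its inverse. Since $C(\R)$ does not bound a disc, $S$ is an essential subsurface of $X(\R)$. Therefore, by \eqref{E:chain}, the conclusion of Theorem A follows from
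\begin{equation}\label{E:goal}
\rho(g_*|_{\pi_1(S)})\ge\delta.
\end{equation}
Blowing up $P_{fix}$ adds to $S$ a band whose co-core is an invariant arc. This does not change the pseudo-Anosov pieces, so it does not affect \eqref{E:goal}.

\section{A Lower Bound for the Growth Rate}\label{S:growth}

Let $\Gamma$ be a finite connected graph with base vertex $o$, whose oriented edges are labeled by the generators of a free group $\mathbb F$ and their inverses. Reversing an edge inverts its label. Assume that distinct edges leaving a vertex have distinct labels. Then the labels embed $\pi_1(\Gamma,o)$ in $\mathbb F$ \cite{Stallings}.

Let $G:\Gamma\to\Gamma$ send vertices to vertices and edges to edge paths, and let it fix $o$. We say that $G$ \emph{represents} an automorphism $g_*$ of $\mathbb F$ if there are elements $k(v)\in\mathbb F$, with $k(o)=1$, such that
\[ g_*(\text{label of }e)=k(v)^{-1}\,(\text{label of }Ge)\,k(v') \]
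for each edge $e$ from $v$ to $v'$. In this case $G_*$ is the restriction of $g_*$ to $\pi_1(\Gamma,o)$.

Give each edge a sign $\chi(e)=\chi(\ov e)=\pm1$, and extend $\chi$ multiplicatively to paths. We call $\chi$ \emph{invariant} if there are signs $\eta(v)$, with $\eta(o)=1$, such that $\chi(Ge)=\eta(v)\chi(e)\eta(v')$ for each edge $e$ from $v$ to $v'$. Then $G$ preserves the sign of every loop at $o$.

Finally, let $\Gamma_0$ be a subgraph, possibly empty, with $G(\Gamma_0)\subset\Gamma_0$. Assume that each edge outside $\Gamma_0$ is oriented so as to start at $o$. In the vector space spanned by these edges, define the \emph{signed count} of a path by
\[ [e]=e,\qquad[\ov e]=-\chi(e)e,\qquad[\alpha\alpha']=[\alpha]+\chi(\alpha)[\alpha'], \]
where the edges of $\Gamma_0$ count as $0$. This is Fox's derivative, evaluated at $\chi$.

\begin{lem}\label{L:fox}
Suppose that $G$ represents $g_*$ and that $\chi$ is invariant. Then $\rho(g_*)$ is at least the spectral radius of the linear map $M:e\mapsto[Ge]$.
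\end{lem}

\begin{proof}
The signed count is unchanged by cancellation, so its $\ell^1$ norm is at most the reduced length of the path. In a path $\alpha$ starting at $o$, a letter $e$ contributes $\chi(\beta)e$, where $\beta$ is the loop preceding it. A letter $\ov e$ contributes $-\chi(\beta)e$, where $\beta$ is the initial loop ending with that letter. Since $G$ preserves the signs of loops, $[G\alpha]=M[\alpha]$. Thus $G^ne$ has reduced length at least $\|M^ne\|_1$.

On the other hand, fix a path $\tau_v$ from $o$ to each vertex $v$. Each $G\tau_v$ is homotopic to a loop followed by $\tau_{Gv}$. It follows that the iterates of edges grow no faster, exponentially, than those of loops. Loops grow at rate at most $\rho(g_*)$, because their labels are reduced words of the same length.
\end{proof}

\section{Maximum Entropy}\label{S:max}

In this section $\sigma$ fixes an index whose orbit has length two or three. We write $\PP'$ for the union of the other two orbits. Since $\delta a_i-b_i=\delta\eps$, summing two geometric progressions gives
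\begin{equation}\label{E:sum}
\sum_{p\in\PP'}p=2\delta.
\end{equation}

\subsection{A fixed orbit of length two}

\begin{prop}\label{P:two}
Suppose that the data are admissible, that all $n_i\ge2$, and that $\sigma$ fixes an index with $n_i=2$. Then \eqref{E:goal} holds.
\end{prop}

\begin{proof}
In the notation of \eqref{E:two} we have $a''=A$, $b''=Z$, $a=Z-y'$ and $a'=Z-y$. If $\sigma=\mathrm{id}$, the orbits starting at $b,b'$ end at $a,a'$. Otherwise they end at $a',a$, and we say that we are in the \emph{crossed case}. In both cases the low points lie in the orbit of $b$, and the points of $\PP'$ above $a$ lie in the orbit of $a'$.

\smallskip\noindent\emph{Step 1: a puncture in the crossed case.} The number $x_*=Z^2$ satisfies
\[ x_*-b'=\delta(a-x_*),\quad x_*-b=\delta(a'-x_*),\quad A-x_*=\delta^2(Z-x_*). \]
So $Q(x_*)=P(x_*)$. The orbit from $b'$ to $a$ has at least two points, so $b'<x_*<a$. By \eqref{E:fixed} there is a fixed point $z_*\in U^-$ over $x_*$.

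We remove $z_*$, and let a new letter $\omega$ record the crossings of the vertical segment from $z_*$ up to $C$. The conic $g(V_p)$ crosses this segment exactly when $0<(x_*-q)/\eps<x_*/\delta$, that is, when $q<x_*<p$. Such a point $p$ is middle, and its image becomes $A\,q\,\omega^{\pm1}\,\ov a\,a'$. If $x_*$ belongs to $\PP$, we push $V_{x_*}$ to the left of the segment, and the same description holds with $x_*$ regarded as slightly larger than that point.

The image of the vertical ray from the cusp up to $z_*$ starts at $x=x_*/\delta+\eps\in(a',A)$ and runs left to $z_*$. Hence $g_*(\omega)=\ov{a'}\,a\,\omega\,\ov a\,a'$.

\smallskip\noindent\emph{Step 2: the signed count.} Let $\Gamma$ have two vertices $o,v$. It has loops $\gamma_0,\gamma_1$ at $o$ labeled $A,Z$, and an edge $e_p$ from $o$ to $v$ labeled $p$ for each $p\in\PP'$. In the crossed case it also has a loop $\Gamma_0=\omega$ at $v$. By Proposition \ref{P:action}, with $k(v)=\ov a\,a'$, the map $g_*$ is represented by
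\begin{gather*}
\gamma_0\mapsto\gamma_0\ov\gamma_1e_{a'}\ov e_a,\quad \gamma_1\mapsto\gamma_0,\quad e_{b'}\mapsto e_a,\quad e_b\mapsto e_a\ov e_{a'}e_a,\quad\omega\mapsto\omega,\\
e_p\mapsto\begin{cases}
\gamma_0e_q & \text{if $p$ is middle and }q<a,\\
\gamma_0e_a\ov e_qe_a & \text{if $p$ is middle and }q>a,\\
e_a\ov e_q\ov\gamma_0e_a & \text{if $p$ is low.}\end{cases}
\end{gather*}
In the crossed case, $\omega^{\pm1}$ is appended to $\gamma_0e_q$ when $q<x_*<p$.

Put $\chi=-1$ on $\gamma_0,\gamma_1,\omega,e_a$, and $\chi(e_{a'})=1$. Let $\chi$ be constant along each orbit, except that in the crossed case it changes sign where the orbit passes $x_*$. In both cases $\chi(e_p)=1$ for $p=b'$ and for $p>a$, while $\chi(e_p)=-1$ for $p=b$ and for low $p$. This $\chi$ is invariant, with $\eta(v)=-1$. All three images of $e_p$ have the same signed count, and we obtain
\begin{gather*}
M\gamma_0=\gamma_0-\gamma_1+e_a+e_{a'},\qquad M\gamma_1=\gamma_0,\\
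Me_{b'}=e_a,\qquad Me_b=e_{a'},\qquad Me_p=\gamma_0-e_q\quad(p\ne b,b').
\end{gather*}
The vector
\[ \mathbf v=A\gamma_0+Z\gamma_1-\sum_{p\in\PP'}p\,e_p \]
satisfies $M\mathbf v=-\delta\mathbf v$. Indeed, the coefficients of $e_a$ and $e_{a'}$ in $M\mathbf v$ are $A-b'=\delta a$ and $A-b=\delta a'$. By \eqref{E:sum}, that of $\gamma_0$ is $A+Z-2\delta+b+b'=-\delta A$. The others are immediate. Lemma \ref{L:fox} now proves \eqref{E:goal} when $\sigma=\mathrm{id}$. In the crossed case it gives growth at least $\delta$ on $\pi_1(S\setminus\{z_*\})$.

\smallskip\noindent\emph{Step 3: filling the puncture.} By \eqref{E:pic}, the line through $Z$ and $A$ is an invariant $(-1)$-curve $\ell$. It meets $C$ at $P_{fix}$ and is given by $u=-x(x-Z)(x-A)$. It misses $z_*$, because on $\ell$ at $x=x_*$ we have
\[ r=\frac{x_*(Z-x_*)}{(a-x_*)(a'-x_*)}>\frac{x_*}{\delta-x_*}. \]
Contract $\ell$ to get a surface $X_0$. The trace of $f_*$ on $H_2(X_0)$ is $1$, so $f$ has three fixed points on $X_0$, counted with multiplicity. They are the cusp, the image of $\ell$ (with multipliers $\delta,\delta^{4-N}$), and $z_*$, which is therefore simple.

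Cut $X_0(\R)$ along $C(\R)$ and blow $z_*$ up to a circle. Call the resulting compact surface $\Sigma$. By Step 2 and the last remark of Section \ref{S:action}, the Thurston normal form of $g$ on $\Sigma$ has a pseudo-Anosov piece with stretch factor at least $\delta$. This piece survives when $z_*$ is filled in, unless it has exactly one prong at the circle over $z_*$. In that event the circle would give a fixed point class of index $-1$ \cite[Section 3]{JG}.

However, every fixed point of $g$ on $\Sigma$ lies on the boundary. Those over $C(\R)$ have index $0$, since $g$ repels from the boundary there. Those over $z_*$ are Nielsen equivalent to each other, and their total index is $\operatorname{ind}(z_*)-1\in\{0,-2\}$. So every fixed point class has even index. The piece therefore survives, and \eqref{E:goal} follows.
\end{proof}

\subsection{A fixed orbit of length three}
Suppose that $\sigma$ fixes an index with $n_i=3$. Then $y_i=1/\Phi$, and the orbit consists of the points $A_j=\delta^{3-j}/\Phi$, $j=0,1,2$.

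We use a graph $\Gamma$ with four vertices $o,v_0,v_1,v_2$. It has loops $\gamma_j$ at $o$ labeled $A_j$. It has a triangle $\Gamma_0$ with edges
\[ t_0:v_0\to v_2,\qquad t_2:v_2\to v_1,\qquad t_1:v_1\to v_0, \]
labeled $\ov A_0$, $A_1$, $\ov A_2$ respectively. For each $p\in\PP'$ it has an edge $e_p$ starting at $o$, with the following end and label:
\[
\begin{array}{c|cccc}
 & p<A_2 & A_2<p<A_1 & A_1<p<A_0 & A_0<p\\ \hline
\text{end} & v_0 & v_1 & v_2 & v_0\\
\text{label} & \ov p & p & \ov p & p
\end{array}
\]
(Geometrically, $\Gamma$ is a spine of the complement in $S$ of the invariant line through the $A_j$.)

Put $K=a''\,\ov{a'}\,a$, $k(v_2)=K^{-1}$ and $k(v_0)=k(v_1)=1$. In both cases below, $K$ is the label of a loop $\kappa$ at $o$. The points $A_0,A_1$ are high, and every $q$ is less than $a$. So the map $G$ representing $g_*$ satisfies
\[ \gamma_0\mapsto\kappa\ov\gamma_1,\qquad\gamma_1\mapsto\kappa\ov\gamma_2,\qquad\gamma_2\mapsto\gamma_0,\qquad t_0\mapsto t_2\mapsto t_1\mapsto t_0. \]

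\begin{prop}\label{P:three}
Suppose that the data are admissible, that all $n_i\ge3$, and that $\sigma$ fixes an index with $n_i=3$. Then \eqref{E:goal} holds.
\end{prop}

\begin{proof}
Let $y<y'$ be the other two parameters. We have $\delta^3y'\le y'+\eps$, and the $y_i$ are distinct, so $y'<1/\Phi$. Then $a=1-y'-1/\Phi>1-2/\Phi>A_1$. Thus
\[ a''=A_0>a'>a>A_1>a'/\delta>a/\delta>A_2=b'', \]
and all remaining points lie below $A_2$. Here $\kappa=\gamma_0e_{a'}\ov e_a$. By Proposition \ref{P:action}, $e_{b'}\mapsto e_{a'}$, $e_b\mapsto e_a$, and
\[
e_p\mapsto\begin{cases}
e_q & \text{if }p=a,\ a',\\
\kappa e_q & \text{if }p=a/\delta,\ a'/\delta,\\
e_{a'}\ov e_ae_qt_0 & \text{if $p$ is middle},\\
e_{a'}\ov t_0\ov e_qe_a & \text{if $p$ is low.}\end{cases}
\]

Let $\theta=1$ if $\sigma=\mathrm{id}$, and $\theta=-1$ otherwise. Put
\[ \chi(\gamma_0)=\chi(\gamma_2)=1,\qquad\chi(\gamma_1)=\chi(t_1)=\chi(t_2)=-1,\qquad\chi(t_0)=\theta. \]
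On the orbit ending at $a'$, let $\chi(e_p)=1$ at the two largest points and $-1$ at the others. On the orbit ending at $a$, take the opposite signs. Then $\chi(e_{b'})=-\theta$, while $\chi(e_p)=\theta$ for $p=b$ and for low $p$. This $\chi$ is invariant, with $\eta(v_0)=-\theta$ and $\eta(v_1)=\eta(v_2)=1$.

With $\mathbf s=e_a+e_{a'}$ we find
\begin{gather*}
M\gamma_0=\gamma_0+\mathbf s-\gamma_1,\qquad M\gamma_1=\gamma_0+\mathbf s+\gamma_2,\qquad M\gamma_2=\gamma_0,\\
Me_{b'}=e_{a'},\qquad Me_b=e_a,\qquad
Me_p=\begin{cases}
e_q & \text{if }p=a,\ a',\\
\gamma_0+\mathbf s-e_q & \text{if }p=a/\delta,\ a'/\delta,\\
\mathbf s-e_q & \text{if $p$ is middle or low.}\end{cases}
\end{gather*}
We claim that $M\mathbf v=-\delta\mathbf v$ for
\[ \mathbf v=-\frac{\delta\gamma_0+\gamma_1-\delta^{-1}\gamma_2}{\Phi}-a\,e_a-a'e_{a'}+\sum_{p\in\PP',\ p<A_1}p\,e_p. \]
Only the coefficients of $\gamma_0$, $e_a$ and $e_{a'}$ need checking. By \eqref{E:param},
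\[ a+a'=2\delta-1-A_0=\frac{\delta^3+\delta^2+\delta-1}{\Phi},\qquad b+b'=\delta(1-A_0),\qquad\frac1\Phi=A_0-\eps. \]
The coefficient of $\gamma_0$ in $M\mathbf v$ is therefore
\[ -\frac{\delta+1-\delta^{-1}}{\Phi}+\frac{a+a'}{\delta}=\frac{\delta^2}{\Phi}. \]
By \eqref{E:sum}, the coefficient of $e_{a'}$ is
\[ -\frac{\delta+1}{\Phi}+(2\delta-a-a')-b=b'+\delta\eps=\delta a'. \]
In the same way, that of $e_a$ is $\delta a$. Lemma \ref{L:fox} completes the proof.
\end{proof}

\begin{prop}\label{P:special}
Data $(2,n;3)$ with $\delta>1$ are admissible and satisfy \eqref{E:goal}.
\end{prop}

\begin{proof}
From \eqref{E:param} we get
\[ y_1=\frac{\delta(\delta+1)}{(\delta^2+1)\Phi}>\frac1\Phi>y_2=\delta^2y_1-\eps. \]
Write $c=a_1=y_1+\eps$ and $c_j=c/\delta^j$, and write $d=a_2=\delta^2y_1$ and $d_1=d/\delta$. The inequality $y_1>1/\Phi$ also gives $d>c_1$. So the points are distinct and are ordered as
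\[ c>A_0>d>c_1>A_1>d_1>c_2>A_2>c_3>\dots>c_{n-1}. \]
Thus $(a'',a',a)=(c,A_0,d)$ and $(b'',b',b)=(d_1,A_2,c_{n-1})$. The only middle point is $c_2$. Here $\kappa=e_ct_0\ov e_d$, and
\begin{gather*}
e_c\mapsto\kappa e_{c_1},\qquad e_{c_1}\mapsto e_{c_2}\mapsto e_c\ov e_{c_3}e_d\ov t_0,\qquad e_b\mapsto e_d\mapsto e_{d_1}\mapsto e_c,\\
e_p\mapsto\ov\gamma_0e_c\ov e_qe_d\quad\text{if $p$ is low}.
\end{gather*}
Put $\chi=-1$ on $\gamma_1,t_0,t_1,t_2,e_{c_1},e_{c_2}$, and $\chi=1$ on the other edges. This is invariant with $\eta\equiv1$. With $\mathbf s=e_c+e_d$,
\begin{gather*}
M\gamma_0=\mathbf s-\gamma_1,\quad M\gamma_1=\mathbf s+\gamma_2,\quad Me_c=\mathbf s-e_{c_1},\quad Me_{c_2}=\mathbf s-e_{c_3},\\
Me_p=\mathbf s-\gamma_0-e_q\quad\text{if $p$ is low},
\end{gather*}
and $M$ agrees with $G$ on the remaining edges outside $\Gamma_0$. The sum of the low points is
\[ T=\frac{c_2-\delta b}{\eps}=\frac{\eps(\delta^5-1)}{\delta^2(\delta^2+1)}. \]
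Consider
\[ \mathbf v=-\frac{T(\delta^2\gamma_0+\delta\gamma_1-\gamma_2)}{\delta^3-1}+c\,e_c+c_1e_{c_1}+d\,e_d-d_1e_{d_1}-\sum_{j\ge2}c_je_{c_j}. \]
In the equation $M\mathbf v=-\delta\mathbf v$, all coefficients except those of $e_c$ and $e_d$ agree at once. Since $d_1-b=\delta(c-d)$, these two both reduce to
\[ T\,\frac{\delta^3+\delta^2+\delta-1}{\delta^3-1}=(\delta+1)c-c_2-d_1. \]
Each side equals $(\delta^5-1)(\delta^3+\delta^2+\delta-1)/(\delta^2(\delta^2+1)\Phi)$. So Lemma \ref{L:fox} applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
It suffices to prove \eqref{E:goal}. By \eqref{E:param}, a fixed index has $n_i\ge2$. Also, two indices exchanged by $\sigma$ have different lengths, since the $y_i$ are distinct.

Suppose that (i) holds. After relabeling, Lemma \ref{L:model} applies with $n_1=1$. One application, or two in the case $(1,1,n)$, leads to data covered by Proposition \ref{P:two}. Case (iii) then follows from Lemma \ref{L:square}.

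Suppose that (ii) holds and that all $n_i\ge2$. As $N\ge10$, the cycle in (ii) has length one or two. If it has length one, one of Propositions \ref{P:two}, \ref{P:three} and \ref{P:special} applies. If it has length two, the data are $(2,3;n)$ or $(2,4;n)$. Lemma \ref{L:model} turns these into $(2,n+1;2)$ and $(2,n+1;3)$, and the second is covered by Proposition \ref{P:special}.

For the first, Proposition \ref{P:two} applies once we know that the data are admissible. A coincidence between the two exchanged orbits would give $y_1+\eps=\delta^jy_1$ for some $j\ge1$, that is, $1/y_1=1+\delta+\dots+\delta^{j-1}$. But \eqref{E:param} and \eqref{E:two} give $1/y_1=1+\delta+\delta^2+\delta^{-1}$, which is not of this form.
\end{proof}

\section{Non-maximum Entropy}\label{S:nonmax}

Let $\phi_\R(z)=\det(1-zg_*|_{H_1(S;\R)})$. The main step toward Theorem B is the following.

\begin{thm}\label{T:obstruction}
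Suppose that $C$ is the only periodic curve of $f$, that $f$ has a non-real fixed point, and that $f_\R$ has maximal entropy. Then $\phi_\R=\phi_\C$.
\end{thm}

We assume these hypotheses until the theorem is proved.

\subsection{Invariant currents}
We use the following facts. The first two are in \cite{Cantat:2001,Cantat:2014}, and the third follows from \cite[Theorem 2]{Dujardin}.
\begin{enumerate}
\item[(F1)] There are closed positive currents $T^s,T^u$ with continuous local potentials such that $g^*T^s=\delta T^s$ and $g_*T^u=\delta T^u$. The measure $\mu=T^s\wedge T^u$ is the unique measure of maximal entropy. The class $\Theta$ of $T^s+T^u$ is nef and big, and the irreducible curves orthogonal to it are the periodic ones.
\item[(F2)] Let $W$ be a holomorphic disc and $\psi\ge0$ a test function on $W$. The currents $R_n=\delta^{-n}g^n_*(\psi[W])$ converge to $(\int_W\psi\,T^s)\,T^u$, and the masses of $dR_n$ and $dd^cR_n$ tend to $0$. The same holds with $g$ replaced by $f$ and with $T^s,T^u$ exchanged.
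\item[(F3)] In some bidisc there is a measured family of disjoint holomorphic graphs $\Delta_\alpha$ such that $R=\int[\Delta_\alpha]\,d\nu(\alpha)$ satisfies $R\le T^u$ and $R\wedge T^s\neq0$.
\end{enumerate}
By Newhouse's theorem \cite{Newhouse}, $f_\R$ has a measure of maximal entropy. By uniqueness it equals $\mu$, so $\mu$ is carried by $X(\R)$.

The next lemma is a special case of an argument of Dinh and Sibony \cite{DS} and Moncet \cite{Moncet}.

\begin{lem}\label{L:liouville}
A holomorphic map $\xi:\C\to X\setminus C$ with $\xi^*T^s=\xi^*T^u=0$ is constant.
\end{lem}

\begin{proof}
By (F1) and the Nakai--Moishezon criterion, $\Theta-t[C]$ is a K\"ahler class for small $t>0$. So $T^s+T^u=\Omega+t[C]+dd^cv$, where $\Omega$ is a K\"ahler form and $v$ is continuous off $C$ and bounded below. Then $dd^c(-v\circ\xi)=\xi^*\Omega\ge0$. A subharmonic function on $\C$ that is bounded above is constant, so $\xi^*\Omega=0$.
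\end{proof}

Let $p\notin C$ be a point of period $k$. The product of the multipliers of $g^k$ at $p$ is $\delta^{-k}$, so a multiplier $\lambda$ of smallest modulus has $|\lambda|<1$. No power $\lambda^j$ with $j\ge2$ is a multiplier. Hence there is an injective entire curve $\xi$ with $\xi(0)=p$ and $g^k\xi(\zeta)=\xi(\lambda\zeta)$. We denote its image by $W(p)$. It is disjoint from $C$, and it has no real points if $p$ is not real.

The measure $\xi^*T^s$ vanishes, since shrinking a centered disc by $\lambda$ multiplies its mass by $\delta^k$. By Lemma \ref{L:liouville}, $\xi^*T^u\ne0$. In the same way, $T^s$ does not vanish on the unstable manifold of a saddle $p\notin C$.

\begin{lem}\label{L:disc}
There is a holomorphic disc $\Delta\subset\supp T^u$ with the following properties.
\begin{enumerate}
\item It is invariant under complex conjugation, and its real points cut it into two halves $\Delta^+$ and $\Delta^-$.
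\item The restriction of $T^s$ to $\Delta^\pm$ is zero.
\item For each periodic point $p\notin C$, the disc $\Delta$ meets $W(p)$ and contains no open piece of it.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mu_\alpha=T^s\wedge[\Delta_\alpha]$. Since $\int\mu_\alpha\,d\nu\le\mu$, almost every $\mu_\alpha$ is carried by $X(\R)$. For a set of $\alpha$ of positive measure, $\mu_\alpha\ne0$. A closed positive current dominated by $T^u$ has continuous potentials, because its potential and that of the difference are upper semicontinuous with continuous sum. In particular $\nu$ has no atoms. We may therefore discard the countably many $\Delta_\alpha$ that contain an open piece of some $W(p)$.

Fix $p$ and a ball $V$ in the bidisc. Let $\mathcal A$ be the set of $\alpha$ such that $\mu_\alpha(V)>0$ and $\Delta_\alpha\cap V$ misses $W(p)$. We claim that $\nu(\mathcal A)=0$.

The current $R'=\int_{\mathcal A}[\Delta_\alpha]\,d\nu$ has a continuous potential $U$, and $U$ is harmonic along $W(p)\cap V$. By (F2), there are currents $R_n$, given by weighted integration over discs in $W(p)$, that converge to $cT^s$ with $c>0$. For a test function $\varphi$ on $V$, integration by parts along $W(p)$ gives
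\[ |\langle R_n,U\,dd^c\varphi\rangle|\le\text{const}\cdot\big(\|dR_n\|+\|dd^cR_n\|\big)\longrightarrow0. \]
Hence $R'\wedge T^s=0$ on $V$, which proves the claim.

There are countably many periodic points, and we may take $V$ in a countable basis. So there is an $\alpha$ with $\Delta_\alpha\subset\supp T^u$ such that $\mu_\alpha$ is nonzero and carried by $X(\R)$, and every $\Delta_\alpha\cap W(p)$ accumulates at each point of $\supp\mu_\alpha$. The measure $\mu_\alpha$ has no atoms, so real points of $\Delta_\alpha$ accumulate at any point of its support. Near such a point $\Delta_\alpha$ agrees with its conjugate. We take for $\Delta$ a small symmetric disc around that point.
\end{proof}

\begin{lem}\label{L:normal}
The iterates $g^n$, $n\ge0$, form a normal family on each of $\Delta^\pm$.
\end{lem}

\begin{proof}
Since $f^*T^u=\delta T^u$ and the potentials are bounded, $T^u$ vanishes on the basin of the cusp for $f$. So the invariant compact set $\supp T^u$ meets $C$ at most in $P_{fix}$. In particular $\Delta^\pm$ is disjoint from $C$.

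If the family were not normal, Zalcman's lemma would give a nonconstant entire curve $\xi=\lim g^{n_j}(\zeta_j+\rho_j\,\cdot\,)$ in $\supp T^u$, with $\rho_j\to0$. It is not contained in $C$, so it avoids $C$ by Hurwitz's theorem. By continuity of the potentials, $\xi^*T^s=0$ follows from Lemma \ref{L:disc}(2), and $\xi^*T^u=0$ follows from $g^*T^u=\delta^{-1}T^u$. This contradicts Lemma \ref{L:liouville}.
\end{proof}

\subsection{Periodic points}
Let $p\notin C$ be periodic. It is an isolated fixed point of each iterate $G$ of $g$ that fixes it. There are four possibilities, according to its second multiplier $\Lambda$. In the last three we define an open set $B_p$, and we choose these sets compatibly with complex conjugation.
\begin{itemize}
\item \emph{Saddle}: $|\Lambda|>1$.
\item \emph{Sink}: $|\Lambda|<1$. Let $B_p$ be the basin of $p$.
\item \emph{Parabolic}: $\Lambda$ is a root of unity. By Ueda \cite{Ueda} and Hakim \cite{Hakim} (see \cite[Section 5]{DL}), for a suitable $G$ there are local coordinates $(\mathsf x,\mathsf y)$ in which $W(p)$ is locally $\{\mathsf x=0\}$ and $\mathsf x\circ G=\mathsf x+\mathsf x^{j+1}+O(\mathsf x^{j+2})$. For small $t>0$, the open set $\{|\mathsf x^j+t|<t,\ |\mathsf y|<t\}$ is attracted to $p$. Let $B_p$ be the union of its preimages under the iterates of $G$.
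\item \emph{Siegel}: $|\Lambda|=1$ and $\Lambda$ is not a root of unity. Since $f$ is defined over $\mathbf Q(\delta)$, the number $\Lambda$ is algebraic, hence Diophantine by Baker's theorem \cite{Baker}. By Siegel's theorem, $G$ is linear on a bidisc around $p$. (This argument is used by McMullen \cite{McMullen:2002}.) Let $B_p$ be the set of points whose $G$-orbit enters the bidisc. These orbits converge to a disc $D_p\ni p$ on which $G$ is an irrational rotation.
\end{itemize}
If $p$ is not a saddle, then $\Delta$ meets $B_p$. This follows from Lemma \ref{L:disc}(3), together with the open mapping theorem in the parabolic case. As $B_p$ is open, one of the halves $\Delta^\pm$ meets it.

\begin{lem}\label{L:halves}
\begin{enumerate}
\item If $p$ is a saddle or is parabolic, then $W(p)$ misses $\Delta^\pm$.
\item Each of $\Delta^\pm$ meets $B_p$ for at most one periodic point $p\notin C$.
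\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $W(p)$ meets $\Delta^\pm$. After iterating, we get a germ of curve through a point of the local piece $\{\mathsf x=0\}$ of $W(p)$. Let $\mathsf x_n$ be the restriction of $\mathsf x\circ G^n$ to this germ. Then $\mathsf x_0$ vanishes at that point, but not identically. For a saddle, the leading Taylor coefficient of $\mathsf x_n$ is multiplied at each step by a factor tending to $\Lambda$. In the parabolic case, $\mathsf x_n=\mathsf x_0+n\mathsf x_0^{j+1}+O(\mathsf x_0^{j+2})$. In both cases some Taylor coefficient is unbounded, which contradicts Lemma \ref{L:normal}.

(2) Suppose that a half meets $B_p$ and $B_{p'}$, where $p\ne p'$. Let $G$ be an iterate suitable for both points, and let $h$ be a limit of a subsequence of $G^n$ on this half.

If $p$ is not of Siegel type, then $h=p$ on an open set, so $h\equiv p$. But $h$ also takes the value $p'$, or a value in $D_{p'}$, and $D_{p'}$ contains no periodic point other than $p'$. So both points are of Siegel type.

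If $h$ is constant, then $D_p$ and $D_{p'}$ share a point, hence a circle. If not, $h$ maps open sets onto open subsets of $D_p$ and of $D_{p'}$. In either case the two discs are analytic continuations of each other. That is, they lie in the same component $\mathcal R$ of the Riemann surface of irreducible germs of curves in $X$. Now $G$ acts on $\mathcal R$ as an automorphism of infinite order with two fixed points, so $\mathcal R$ is a sphere. Its image is a periodic curve through $p\notin C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:obstruction}]
Let $s$ be a non-real fixed point. Then $s\notin C$, and $W(s)$ meets $\Delta$ at a non-real point. By Lemma \ref{L:halves}(1), $s$ is a sink or is of Siegel type. We may assume that $\Delta^+$ meets $B_s$, so that $\Delta^-$ meets $B_{\ov s}$. By Lemma \ref{L:halves}(2), every other periodic point $p\notin C$ is a saddle. By Lemma \ref{L:halves}(1), $W(p)$ meets $\Delta$ at a real point, so $p$ is real.

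We claim that the unstable multiplier $\Lambda$ of $p$ is positive. Let $G=g^k$, where $k$ is the period of $p$, and suppose that $\Lambda<0$. By (F2), the closure of the unstable manifold of $p$ contains $\supp T^u$, and hence $\Delta$. So the unstable manifold meets the invariant open sets $B_s$ and $B_{\ov s}$.

Choose real local coordinates in which the local stable and unstable manifolds are $\{\mathsf x=0\}$ and $\{\mathsf y=0\}$, and $G(\mathsf x,0)=(\Lambda\mathsf x,0)$. Since $\Lambda<0$, both $B_s$ and $B_{\ov s}$ meet the half-disc $\{\mathsf y=0,\ \operatorname{Im}\mathsf x>0\}$. By the inclination lemma, for large $n$ the curve $G^n(\Delta)$ contains a branched cover of the $\mathsf x$-disc that lies arbitrarily close to $\{\mathsf y=0\}$. Take a component of its part over $\{\operatorname{Im}\mathsf x>0\}$. This component has no real points, so it lies in $G^n(\Delta^+)$ or in $G^n(\Delta^-)$. It projects onto the half-disc, so it meets both $B_s$ and $B_{\ov s}$. This contradicts Lemma \ref{L:halves}(2), and the claim follows.

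Thus for every $k\ge1$ all fixed points of $g^k$ are simple. They are the two fixed points on $C$, the points $s$ and $\ov s$, and a number $m_k$ of real saddles in $S$. Each of these saddles has positive multipliers, and so has index $-1$. The fixed points on $\partial\ov S$ have index $0$, since $g$ repels from the boundary there. The Lefschetz formulas on $X$ and on $\ov S$ give
\[ 2+\tr(g^k_*|_{H_2(X)})=4+m_k,\qquad 1-\tr(g^k_*|_{H_1(S)})=-m_k. \]
Hence $\tr(g_*^k|_{H_1(S)})=\tr(g_*^k|_{H_2(X)})-1$ for all $k$. Since $f_*$ and $g_*$ have the same traces on $H_2(X)$, this says that $\phi_\R=\phi_\C$.
\end{proof}

\subsection{Comparison of the polynomials}
We consider three classes of orbit data:
\begin{enumerate}
\item[(a)] admissible data with all $n_i\ge3$;
\item[(b)] $(2,m,n)$ with $3\le m<n$ and $\delta>1$;
\item[(c)] $(2,m;n)$ with $5\le m\le n$ and $\delta>1$.
\end{enumerate}
Appendix \ref{A:ineq} shows that in each class $f$ has a non-real fixed point and $a''<\delta a$. It also shows that in classes (b) and (c) the data are admissible, with $(a'',a',a)=(a_1,a_2,a_3)$.

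\begin{prop}\label{P:differ}
In classes {\rm(a)}, {\rm(b)} and {\rm(c)}, we have $\phi_\R\ne\phi_\C$.
\end{prop}

\begin{proof}
Since $a''<\delta a$, every $q$ is less than $a$, and the three orbits interlace:
\[ a''>a'>a>a''/\delta>a'/\delta>a/\delta>\cdots. \]
In the basis $(\mathbf e_1,\mathbf e_2,\mathbf e_3)=(a'',a',a)$, put
\[ \mathbf h=(1,-1,1),\qquad\mathbf m=(1,1,-1),\qquad\mathbf l=(-1,1,1). \]
By Proposition \ref{P:action}, $g_*$ acts on $H_1(S)$ by $b_i\mapsto a_i$ and by $p\mapsto\mathbf h-q$, $\mathbf m+q$ or $\mathbf l-q$, according as $p$ is high, middle or low. Define vectors $\mathbf c(p)\in\mathbf Z[z]^3$ by $\mathbf c(b_i)=a_i$ and, in the same three cases,
\[ \mathbf c(p)=\mathbf h-z\mathbf c(q),\qquad\mathbf m+z\mathbf c(q),\qquad\mathbf l-z\mathbf c(q). \]
Eliminating all basis vectors other than the $a_i$ gives
\[ \phi_\R(z)=\det\big(\mathbf e_1-z\mathbf c(a''),\ \mathbf e_2-z\mathbf c(a'),\ \mathbf e_3-z\mathbf c(a)\big). \]

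\smallskip\noindent\emph{Class} (a). The two largest points of each orbit are high, so $\mathbf c(a_i)=(1-z)\mathbf h+O(z^2)$. Hence $\phi_\R=1-z+z^2+O(z^3)$. By \eqref{E:phiC}, $\phi_\C=1-z-z^2+O(z^3)$.

\smallskip
In classes (b) and (c) we have $b''=a'/\delta$. The high points are $a'',a',a$ and $a''/\delta$, and $\mathbf c(a')=\mathbf h-z\mathbf e_1$.

\smallskip\noindent\emph{Class} (b). Here $b'=a/\delta^{m-1}$. The orbits of $a$ and $a''$ each contain $m-2$ middle points, and the orbit of $a''$ contains $n-m-1$ low points. So at $z=1$,
\[ \mathbf c(a)=\mathbf h-(m-2)\mathbf m-\mathbf e_2,\qquad\mathbf c(a'')=(m-2)\mathbf m+\mathbf t, \]
where $\mathbf t$ is $\mathbf e_3$ or $\mathbf l-\mathbf e_3$. After we add the third column to the first, the columns are
\[ (0,2,0)-\mathbf t,\qquad(0,2,-1),\qquad(m-3,\,m,\,2-m). \]
So $\phi_\R(1)$ is $0$ or $7-2m$. By \eqref{E:phiC}, $\phi_\C(1)=9-N=7-m-n$, which is neither of these.

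\smallskip\noindent\emph{Class} (c). Here $b'=a''/\delta^{m-1}$, and the point $a/\delta^{m-1}$ is low or equals $b$. With $\mathbf t=\mathbf l$ or $\mathbf e_3$ accordingly,
\begin{align*}
\mathbf c(a'')&=(1-z)\mathbf h+\frac{z^2}{1-z}\,\mathbf m+z^{m-1}(\mathbf e_2-\mathbf m)+O(z^m),\\
\mathbf c(a)&=\mathbf h-\frac z{1-z}\,\mathbf m-z^{m-1}(\mathbf t-\mathbf m)+O(z^m).
\end{align*}
Keep only the first two terms of each. Column operations then give the columns
\[ (1-z,\,z,\,0),\qquad(0,\,1+z+z^2,\,-z),\qquad\frac{(2z^2-z,\,z,\,1-2z)}{1-z}, \]
whose determinant is $\phi_\infty=(1-2z)/(1-z)+z^2$. The third terms add $z^m$ and $2z^m$ to the first and third diagonal entries. Hence $\phi_\R=\phi_\infty+3z^m+O(z^{m+1})$. By \eqref{E:phiC}, $\phi_\C=\phi_\infty+z^m+O(z^{m+1})$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that (i), (ii) and (iii) all fail. By Lemma \ref{L:curves}, $C$ is the only periodic curve. If all $n_i\ge3$, the data are in class (a). Otherwise we may assume that $n_1=2$ and $\sigma(1)=2$.

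If the data are $(2,m,n)$, then $m\ne n$. Also $m,n\ge3$, because $(2,2,n)$ is not admissible (see the end of Appendix \ref{A:ineq}). By Lemma \ref{L:model} we may assume that $m<n$, which is class (b).

If the data are $(2,m;n)$, then $m\ge5$, $n\ge4$ and $m\ne n+1$. If $m\ge n+2$, Lemma \ref{L:model} replaces them by $(2,n+1;m-1)$. So we may assume that they are in class (c).

In each class $f$ has a non-real fixed point, and $\phi_\R\ne\phi_\C$ by Proposition \ref{P:differ}. By Theorem \ref{T:obstruction}, the entropy of $f_\R$ is not maximal.
\end{proof}

Theorem C follows from Theorems A and B. Condition (ii) never holds for a cyclic permutation, since $N\ge10$.

\appendix
\section{Inequalities for the Orbit Data}\label{A:ineq}

Put $\beta_i=1-y_i$, so that $\delta-a_i=\beta_i$, $\delta-b_i=\delta\beta_i$ and $\beta_1+\beta_2+\beta_3=\delta+1$. Let $\mathsf e_2,\mathsf e_3$ be the elementary symmetric functions of the $\beta_i$ of degrees two and three. With $t=\delta-x$,
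\[ Q(x)-P(x)=\eps\big((\delta+1)(t^2-\mathsf e_2t)+\Phi\,\mathsf e_3\big). \]
By \eqref{E:fixed}, $f$ has a non-real fixed point if
\[ \mathcal D:=\mathsf e_2^2-\frac{4\Phi}{\delta+1}\,\mathsf e_3<0. \]

\begin{lem}
In class {\rm(a)}, we have $a''<\delta a$ and $\mathcal D<0$.
\end{lem}

\begin{proof}
The largest $y_i$ satisfies $\delta^3y_i\le y_i+\eps$, so all $y_i\le1/\Phi$. Hence $a''\le\delta^3/\Phi$ and $a\ge1-2/\Phi>\delta^2/\Phi$, which gives $a''<\delta a$. Also
\[ \frac{\delta(\delta+1)}\Phi\le\beta_i\le\frac{(\delta+1)(\delta^2-\delta+1)}\Phi, \]
so any two of the numbers $\nu_i=1/\beta_i$ have ratio at most $1+\eps^2/\delta$. Since $4\Phi=3(\delta+1)^2+\eps^2$, the inequality $\mathcal D<0$ is equivalent to
\[ \frac12\sum_{i<j}(\nu_i-\nu_j)^2<\frac{\eps^2}{(\delta+1)^2}\sum_{i<j}\nu_i\nu_j. \]
Let $\nu=\min\nu_i$. The left side is at most $\eps^4\nu^2/\delta^2$, and the right side is at least $3\eps^2\nu^2/(\delta+1)^2$. It remains to note that $\delta^2-1<\sqrt3\,\delta$ for $1<\delta<2$.
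\end{proof}

If $n_1=2$ and $\sigma(1)=2$, then with $y=y_1$ we have
\begin{equation}\label{E:edge}
y_2=\delta^2y-\eps,\qquad y_3=1-(1+\delta^2)y.
\end{equation}

\begin{lem}
In classes {\rm(b)} and {\rm(c)}, we have $a_3<a_2<a_1<\delta a_3$ and $\mathcal D<0$. In particular the data are admissible.
\end{lem}

\begin{proof}
By \eqref{E:edge}, the inequality $a_1<\delta a_3$ is equivalent to $y_2<1/(\delta^3+\delta+1)$. In class (b) we have $\delta^3y_2\le a_3$, and in class (c) we have $\delta^5y_2\le a_1$. These give, respectively,
\[ y_2\le\frac{\delta^2-\delta+1}{\delta^5+\delta^2+1},\qquad y_2\le\frac{\delta^2+1}{1+\delta+\dots+\delta^6}. \]
Both bounds are smaller than $1/(\delta^3+\delta+1)$. After clearing denominators, the differences are $\delta^2\eps^2$ and $\delta^6+\delta^4-\delta^3$. So $a_1<\delta a_3$. In particular $y_2<1/\Phi$, which is equivalent to $y<\delta/\Phi$. It follows that $y<1/(\delta+1)$, that is, $y_2<y_1$.

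Next we show that $y>1/\Phi$. Otherwise $y_3\ge\delta/\Phi>y$. Then $\delta^3y_3\le\max(a_1,a_3)=y_3+\eps$, so $y_3\le1/\Phi$, a contradiction.

Suppose that $y_3\ge y_2$. In class (b) this gives $a_1=\delta^ny_3\ge\delta^{m+1}y_2=\delta a_3$, which is false. In class (c) it gives $a_3=\delta^ny_3\ge\delta^my_2=a_1$, so $y_3\ge y>1/\Phi$. This is impossible, because $\delta^3y_3\le y_3+\eps$. Hence $y_3<y_2$, and the ordering is proved. It implies that the $N$ centers are distinct.

Finally, put $\Psi=\delta^2-\delta+1$ and $J=(\delta-\Phi y)(\Phi y-1)/\Phi$. Since $1/\Phi<y<\delta/\Phi$, we have $0<J\le\eps^2/(4\Phi)$. Substituting \eqref{E:edge} gives
\begin{align*}
\mathsf e_2&=\frac{2\delta(\delta^2+1)}\Phi+\Psi J,\\
\frac{4\Phi\,\mathsf e_3}{\delta+1}&=\frac{4\delta^2(\delta^2+1)^2}{\Phi^2}+4\delta(\delta^2+1)J\Big(\frac{\delta^2+1}\Phi-\frac{\delta y}{\delta+1}\Big).
\end{align*}
Therefore
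\[ \frac{\mathcal D}{J}=\Psi^2J-4\delta^2(\delta^2+1)\Big(\frac1\Phi-\frac y{\delta+1}\Big)<\frac{\Psi^2\eps^2}{4\Phi}-\frac{4\delta^2(\delta^2+1)}{(\delta+1)\Phi}. \]
The right side is negative, because $\Psi<\delta^2+1$ and $(\delta+1)\Psi\eps^2=(\delta^3+1)\eps^2<9<16\delta^2$.
\end{proof}

For the data $(2,2,n)$, the equation $\delta^2y_2=a_3$ and \eqref{E:edge} give $y=\delta/\Phi$. Then $a_3=\delta^2/\Phi=b_1$, so these data are not admissible.

\end{document}
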